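\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\mea}{meas}
\DeclareMathOperator{\Sta}{Star}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Many critical points: a short proof]{Many critical points on nearly
geodesically convex domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a point of a Riemannian manifold $(\M,g)$ of dimension $d\ge2$, let
$f(p,0)>0$ and let $n\ge2$. Enciso, Gladiali and Grossi proved that there are
nearly geodesically convex domains, starshaped with respect to $p$, on which
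the Dirichlet problem for $-\Delta_gu=f(\cdot,u)$ has a positive solution with
exactly $2n-1$ critical points, all nondegenerate. We give a short proof of this
theorem, in which all the geometry comes from perturbing the concave polynomial
$1-t^{2n}-|y|^2$ on a fixed ball. The proof only needs $f$ to be H\"older
continuous.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

How the shape of a domain limits the number of critical points of a solution to
an elliptic equation is a classical question. We study it for positive solutions
of
\begin{equation}\label{P}
\begin{cases}
-\Delta_g u=f(q,u)&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
on a smooth bounded domain $\Om$ of a Riemannian manifold $(\M,g)$ of dimension
$d\ge2$.

In Euclidean space, convexity often forces the critical point to be unique. For
convex planar domains this was shown by Makar-Limanov \cite{ml} in the case of
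the torsion problem $f\equiv1$, and by Cabr\'e and Chanillo \cite{cc} for
semi-stable solutions with $f=f(u)\ge0$, when the boundary has positive
curvature. On the other hand, Gladiali and Grossi \cite{gg} constructed
starshaped planar domains, locally close to a strip, whose torsion function has
arbitrarily many maxima. De Regibus and Grossi \cite{dg} extended the
construction to higher dimensions. Examples of another kind, on thin winding
tubes, are given in \cite{elr}.

In the curved setting, uniqueness holds under suitable convexity assumptions in
the sphere and in the hyperbolic plane \cite{gp}. Enciso, Gladiali and Grossi
\cite[Theorem 1.1]{egg} showed that on every manifold the number of critical
points can be arbitrarily large if the domain is only ``almost'' convex. The
purpose of this note is to give a simpler proof of their theorem.

We write $\mea_g$ for the Riemannian measure. We denote by $\Sta_g(\Om)$ the set
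of those $q\in\Om$ such that every point of $\Om$ is joined to $q$ by a unique
minimizing geodesic, and this geodesic lies in $\Om$.

\begin{theorem}\label{T1}
Let $(\M,g)$ be a smooth Riemannian manifold of dimension $d\ge2$, let $p\in\M$,
and let $f$ be H\"older continuous near $(p,0)$, with $f(p,0)>0$. Given an
integer $n\ge2$, there are smooth bounded domains $\widetilde\Om_k\ni p$,
$k\ge1$, with the following properties.
\begin{itemize}
\item[a)] Problem \eqref{P} has a positive classical solution in
$\widetilde\Om_k$ with exactly $2n-1$ critical points, of which $n$ are
nondegenerate maxima and $n-1$ are nondegenerate saddles.
\item[b)] $\widetilde\Om_k$ is the diffeomorphic image under $\exp_p$ of a domain
of $T_p\M$ which is starshaped with respect to the origin.
\item[c)] The domains are almost geodesically convex:
\[
\lim_{k\to\infty}
\frac{\mea_g\big(\widetilde\Om_k\setminus\Sta_g(\widetilde\Om_k)\big)}
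{\mea_g(\widetilde\Om_k)}=0.
\]
\end{itemize}
\end{theorem}

This contains the theorem of \cite{egg}, which has the same conclusions and
assumes that $\M$ is complete and that $f$ and $\partial f/\partial u$ are
Lipschitz near $(p,0)$.

The idea of the proof is to regard the $2n-1$ critical points as the splitting of
the degenerate maximum of the \emph{concave} function
\[
w_0(t,y)=1-t^{2n}-|y|^2,\qquad (t,y)\in\R\times\R^{d-1}.
\]
We use a polynomial $w_\e=w_0+O(\e^2)$ which has constant Laplacian for the flat
metric $\e^{-2}dt^2+|dy|^2$, and we only look at it on a fixed ball. Two
observations then do the work.
\begin{itemize}
\item The function $w_\e$ is even and strictly concave in $y$. Its critical
points are therefore exactly those of its restriction to the $t$-axis, which we
prescribe.
\item The function $w_\e$ is concave, up to a small error, along every curve with
small acceleration. So it stays positive on such a curve if it is positive at one
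end and larger than $\e$ at the other. This applies to segments and to short
geodesics alike.
\end{itemize}
The first observation replaces the count of components of a superlevel set, the
asymptotic location of the critical points and the Poincar\'e--Hopf argument in
\cite[Section 2]{egg}. The second replaces two separate estimates on the boundary
normal, their stability under diffeomorphisms, and the comparison of exponential
maps at different base points in \cite[Sections 2, 3 and 5]{egg}. Since the ball
is fixed, no growth estimate and no explicit volume computation is needed.

The examples themselves are essentially the known ones. Up to a stretching of the
$t$-axis, $w_\e$ is a quadratic function plus a small harmonic polynomial, an
ansatz due to \cite{gg,dg}. Evenness is also used in \cite{dg}, to compute the
Hessian at the maxima. From \cite{egg} we take the plan of shrinking a flat
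example into $\M$ by the exponential map, and of using a superlevel set as the set
of star centers. The function $w_0$ appears there inside a volume computation
\cite[Lemma 3.3]{egg}, and its concavity is implicit in the use of Young's
inequality in \cite[Proposition 3.1]{egg}. We use no result from these papers,
only textbook facts from \cite{gt,mi}.

The note is organized as follows. Section \ref{s2} introduces $w_\e$ and finds
its critical points, and Section \ref{s3} shows that its positivity set is almost
convex. In Section \ref{s4} we pass to the manifold, and in Section \ref{s5} we
conclude.

\section{Results in the flat case}\label{s2}

Write $x=(t,y)\in\R\times\R^{d-1}$ and let $B=\{|x|<2\}$. For $\e\ge0$ let $P_\e$
be the real polynomial determined by
\[
P_\e(0)=1,\qquad P_\e'(z)=-2n\,z\prod_{j=1}^{n-1}(z^2-j^2\e^2),
\]
and set
\[
w_\e(t,y):=\Rea P_\e(t+i\e y_1)-|y|^2,\qquad
\Om_\e:=\{x\in B: w_\e(x)>0\}.
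\]
The real part of a holomorphic function is harmonic, so
\begin{equation}\label{tor}
-L_\e w_\e=2(d-1),\qquad\text{where }L_\e:=\e^2\partial_t^2+\Delta_y.
\end{equation}
Only even powers of $i\e y_1$ contribute to the real part. Hence $w_\e$ is even
in $y$ and is a polynomial in $t$, $y$ and $\e^2$. In particular
\begin{equation}\label{close}
\|w_\e-w_0\|_{C^2(\overline B)}=O(\e^2),\qquad w_0=1-t^{2n}-|y|^2.
\end{equation}

\begin{lemma}\label{crit}
For all small $\e>0$ the following hold.
\begin{itemize}
\item[i)] The critical points of $w_\e$ in $B$ are the points $(j\e,0)$ with
$j\in\mathbb Z$, $|j|\le n-1$. They lie in $\Om_\e$; $n$ of them are
nondegenerate maxima and $n-1$ are nondegenerate saddles.
\item[ii)] $\Om_\e\subset\{|x|<3/2\}$, its boundary is smooth, and $w_\e=0$ on
$\partial\Om_\e$.
\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{close}, $\nabla_y^2w_\e=-2I+O(\e^2)$ is negative definite in $B$. On
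each slice $t=\text{const}$ of $B$ the function $w_\e$ is thus even and strictly
concave, so $\nabla_yw_\e=0$ if and only if $y=0$. As $w_\e(t,0)=P_\e(t)$, the
critical points are the points $(t,0)$ with $P_\e'(t)=0$. At these points
$w_\e=1+O(\e^2)>0$ and
\[
\nabla^2w_\e=\begin{pmatrix}P_\e''(t)&0\\0&\nabla_y^2w_\e\end{pmatrix}.
\]
The $2n-1$ zeros $j\e$ of $P_\e'$ are simple, so the signs of $P_\e''$ at them
alternate. The sign is negative at the largest zero, which gives $n$ maxima and
$n-1$ saddles.

ii) If $|x|\ge3/2$, then $t^2\ge9/8$ or $|y|^2\ge9/8$, so $w_0(x)\le-1/8$. With
\eqref{close} this gives the inclusion. Hence $w_\e=0$ on $\partial\Om_\e$, and
$\nabla w_\e\ne0$ there by i).
\end{proof}

\section{The almost convexity of
\texorpdfstring{$\Om_\e$}{the flat domain}}\label{s3}

Our star centers will be the points of
\[
D_\e:=\{x\in B: w_\e(x)>\e\}\subset\Om_\e.
\]

\begin{lemma}\label{curve}
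Let $\e>0$ be small, and let $\gamma:[0,1]\to\R^d$ be a $C^2$ curve with
\[
\gamma(0)\in D_\e,\qquad\gamma(1)\in\Om_\e,\qquad|\gamma''|\le\e^2.
\]
Then $\gamma$ lies in $\Om_\e$. In particular $\Om_\e$ is starshaped with respect
to the origin, and so it is connected.
\end{lemma}

\begin{proof}
Let $\ell(s)=(1-s)\gamma(0)+s\gamma(1)$. Since $\ell'$ is the mean value of
$\gamma'$, we have $|\gamma'-\ell'|\le\e^2$, and hence $|\gamma-\ell|\le\e^2$. By
Lemma \ref{crit} ii), $\gamma$ lies in $B$ and $|\gamma'|\le4$. As
$\nabla^2w_0\le0$, it follows from \eqref{close} that
\[
(w_\e\circ\gamma)''=\nabla^2w_\e(\gamma',\gamma')+\nabla w_\e\cdot\gamma''
\le C\e^2\le2\e,
\]
where $C$ depends only on $n$ and $d$. So the function
$w_\e(\gamma(s))-\e(1-s)^2$ is concave. It is positive at $s=0$ and at $s=1$,
hence on $[0,1]$, and therefore $w_\e\circ\gamma>0$. For the last claim, note
that $w_\e(0)=1>\e$ and take for $\gamma$ a segment.
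\end{proof}

\begin{lemma}\label{vol}
In Lebesgue measure, $\mea(\Om_\e\setminus D_\e)/\mea(\Om_\e)\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
For small $\e$, \eqref{close} gives $\Om_\e\supset\{w_0>1/2\}$ and
$\Om_\e\setminus D_\e\subset\{x\in B:|w_0(x)|\le2\e\}$. As $\e\to0$, the last set
decreases to the null set $\{w_0=0\}$.
\end{proof}

\section{The rescaled exponential map}\label{s4}

In this section $\e>0$ is fixed so that Lemmas \ref{crit} and \ref{curve} hold.
Constants may depend on $\e$, but not on the small parameter $\eta>0$.

Choose a basis of $T_p\M$ which identifies it with $\R^d$ in such a way that
$g_p=\e^{-2}dt^2+|dy|^2$. The Laplacian of this flat metric is $L_\e$. Set
\[
\Phi_\eta(x):=\exp_p(\eta x),\qquad
\widetilde\Om_{\e,\eta}:=\Phi_\eta(\Om_\e),\qquad
g_\eta:=\eta^{-2}\Phi_\eta^*g.
\]
For small $\eta$, the map $\Phi_\eta$ is a diffeomorphism from a neighborhood of
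$\overline B$ onto its image. If $g_{jl}(x)$ are the components of $g$ in the
chart given by $\exp_p$, those of $g_\eta$ are $g_{jl}(\eta x)$. Therefore
\begin{equation}\label{metric}
\|g_\eta-g_p\|_{C^2(\overline B)}\le C\eta.
\end{equation}

\begin{lemma}\label{star}
For small $\eta$ we have $\Phi_\eta(D_\e)\subset\Sta_g(\widetilde\Om_{\e,\eta})$.
\end{lemma}

\begin{proof}
Any two points close enough to $p$ are joined by a unique minimizing geodesic
$[0,1]\to\M$, which depends smoothly on them \cite[Lemma 10.3 and Theorem
10.4]{mi}. So for small $a,b\in\R^d$ the minimizing geodesic from $\exp_pa$ to
$\exp_pb$ has the form $s\mapsto\exp_pG(a,b,s)$, with $G$ smooth and
$G(0,0,s)=0$. Hence $|G|+|\partial_sG|\le C(|a|+|b|)$, and the geodesic equation
gives
\[
|\partial_s^2G|\le C|\partial_sG|^2\le C(|a|+|b|)^2.
\]
Let $\xi\in D_\e$ and $\zeta\in\Om_\e$. The minimizing geodesic from
$\Phi_\eta(\xi)$ to $\Phi_\eta(\zeta)$ is $\Phi_\eta\circ\gamma$, where
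$\gamma(s)=\eta^{-1}G(\eta\xi,\eta\zeta,s)$. We have $|\gamma''|\le C\eta$, with
$C$ independent of $\xi$ and $\zeta$. As soon as $C\eta\le\e^2$, Lemma
\ref{curve} shows that $\gamma$ lies in $\Om_\e$.
\end{proof}

Next we solve the equation. Let $\alpha\in(0,1)$ be a H\"older exponent of $f$
near $(p,0)$, and put $c:=f(p,0)/(2(d-1))>0$.

\begin{proposition}\label{sol}
For small $\eta$, problem \eqref{P} has a positive solution in
$\widetilde\Om_{\e,\eta}$ of the form $c\eta^2v_\eta\circ\Phi_\eta^{-1}$, where
$\|v_\eta-w_\e\|_{C^{2,\alpha}(\overline\Om_\e)}\le C\eta^\alpha$.
\end{proposition}

\begin{proof}
The function $c\eta^2v\circ\Phi_\eta^{-1}$ solves \eqref{P} if and only if
\begin{equation}\label{resc}
-\Delta_{g_\eta}v=F_\eta(v):=c^{-1}f(\Phi_\eta,c\eta^2v)\ \text{ in }\Om_\e,
\qquad v=0\ \text{ on }\partial\Om_\e.
\end{equation}
Let $X=\{v\in C^{2,\alpha}(\overline\Om_\e):v|_{\partial\Om_\e}=0\}$ and
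$Y=C^{0,\alpha}(\overline\Om_\e)$. Since $\Om_\e$ is a smooth bounded domain,
$L_\e:X\to Y$ is an isomorphism \cite[Theorem 6.14]{gt}. By \eqref{metric},
$\|\Delta_{g_\eta}-L_\e\|_{X\to Y}\le C\eta$. So for small $\eta$ the operator
$\Delta_{g_\eta}:X\to Y$ has an inverse, bounded independently of $\eta$.

Let $K$ be the closed ball of $C^2(\overline\Om_\e)$ with center $w_\e$ and
radius $1$. For $v\in K$, the map $x\mapsto(\Phi_\eta(x),c\eta^2v(x))$ stays
within distance $C\eta$ of $(p,0)$ and has Lipschitz constant at most $C\eta$.
Hence
\begin{equation}\label{rhs}
\|F_\eta(v)-2(d-1)\|_Y\le C\eta^\alpha\qquad\text{for all }v\in K.
\end{equation}
Define $Tv:=(-\Delta_{g_\eta})^{-1}F_\eta(v)\in X$. We have $w_\e\in X$ and, by
\eqref{tor},
\[
-\Delta_{g_\eta}(Tv-w_\e)=F_\eta(v)-2(d-1)+(\Delta_{g_\eta}-L_\e)w_\e,
\]
so that $\|Tv-w_\e\|_X\le C\eta^\alpha$. For small $\eta$, then, $T$ maps $K$
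into a compact subset of $K$. Moreover $T$ is continuous. Indeed, if $v_j\to v$
in $K$, then $F_\eta(v_j)\to F_\eta(v)$ uniformly, so every $C^2$ limit point of
$(Tv_j)$ solves the same linear Dirichlet problem as $Tv$, and equals $Tv$ by the
maximum principle.

By Schauder's theorem \cite[Corollary 11.2]{gt}, a continuous self-map of a
closed convex subset of a Banach space has a fixed point if its image is
precompact. A fixed point $v_\eta$ of $T$ solves \eqref{resc} and satisfies the
stated bound. Finally $F_\eta(v_\eta)>0$ by \eqref{rhs}, so $v_\eta>0$ in
$\Om_\e$ by the strong maximum principle.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $\e$ as in Section \ref{s4} and let $\eta$ be small. By Lemmas \ref{crit} and
\ref{curve}, $\widetilde\Om_{\e,\eta}=\exp_p(\eta\Om_\e)$ is a smooth bounded
domain which contains $p$ and satisfies b).

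Property a) follows from Lemma \ref{crit} and Proposition \ref{sol} by the
stability of nondegenerate critical points, whose usual proof we recall. Let
$x_j$ be the critical points of $w_\e$ in $\overline\Om_\e$, and let
$H_j=\nabla^2w_\e(x_j)$. Take disjoint closed balls $B_j\subset\Om_\e$, centered
at $x_j$, on which $\|I-H_j^{-1}\nabla^2w_\e\|\le1/4$. Since $v_\eta\to w_\e$ in
$C^2(\overline\Om_\e)$, for small $\eta$ the gradient of $v_\eta$ does not vanish
outside these balls, and
\begin{equation}\label{hess}
\|I-H_j^{-1}\nabla^2v_\eta\|\le1/2\quad\text{on }B_j.
\end{equation}
As $\nabla v_\eta(x_j)\to0$, the map $x\mapsto x-H_j^{-1}\nabla v_\eta(x)$ is
then a contraction of $B_j$ into itself, so $v_\eta$ has exactly one critical
point in $B_j$. By \eqref{hess}, its Hessian there is joined to $H_j$ by a
segment of invertible symmetric matrices, so it is invertible and has the same
signature as $H_j$. Passing from $v_\eta$ to $c\eta^2v_\eta\circ\Phi_\eta^{-1}$
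changes neither the number nor the type of the critical points, and a) follows.

By \eqref{metric}, the volume density of $g_\eta$ tends to a positive constant,
uniformly on $\overline B$. So for small $\eta$ its maximum is at most twice its
minimum, and Lemma \ref{star} gives
\begin{equation}\label{ratio}
\frac{\mea_g\big(\widetilde\Om_{\e,\eta}\setminus
\Sta_g(\widetilde\Om_{\e,\eta})\big)}{\mea_g(\widetilde\Om_{\e,\eta})}
\le\frac{\mea_{g_\eta}(\Om_\e\setminus D_\e)}{\mea_{g_\eta}(\Om_\e)}
\le2\,\frac{\mea(\Om_\e\setminus D_\e)}{\mea(\Om_\e)}.
\end{equation}
Now take small positive numbers $\e_k\to0$. For each $k$ choose $\eta_k$ so that
a), b) and \eqref{ratio} hold for
$\widetilde\Om_k:=\widetilde\Om_{\e_k,\eta_k}$. Then c) follows from Lemma
\ref{vol}.
\end{proof}

\end{document}
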